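\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cv}{C_{\rm var}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Sparse recovery with unknown variance:\\ a short proof without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chr\'etien and Darses studied two ways of tuning the LASSO when the noise variance is unknown. For designs with coherence of order $1/\log p$ and for random supports and signs, they stated that both recover the support and the signs with probability $1-O(p^{-\alpha})$. We give a short self-contained proof, with their constants for the coherence, the sparsity and the signal, and a smaller failure probability. The conditioning of the random submatrix comes from one recursion on the triangular part of its Gram matrix, with no Poissonization or decoupling. One scalar estimate then verifies all the optimality conditions, for a whole interval of penalties. The printed statements need correction: the first lacks a hypothesis that its original proof uses, and the tuning equation of the second has several solutions. We prove the corrected statements and show by counterexamples that correction is necessary.
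\end{abstract}

\section{Introduction}

\subsection{Problem statement}
We observe
\[
y=X\beta+z,\qquad z\sim\mathcal N(0,\sigma^2I),
\]
where $X$ is a known $n\times p$ matrix, $n<p$, and $\beta$ has $s\ge1$ nonzero entries. The LASSO \cite{Tib} with penalty $\lb>0$ is
\begin{equation}\label{lasso}
\widehat\beta_\lb\in\operatorname*{argmin}_{b\in\R^p}\ \tfrac12\|y-Xb\|_2^2+\lb\|b\|_1 .
\end{equation}
We say that it achieves \emph{exact recovery} if it has the same support and signs as $\beta$. The question is how to choose $\lb$ for this purpose without knowing $\sigma>0$.

\subsection{Existing results in the known variance case}
Exact recovery is usually proved by solving \eqref{lasso} on the true support and checking that the result is optimal \cite{Fuchs,Wain}. Cand\`es and Plan \cite{CP} did this for random supports and signs, coherence $O(1/\log p)$, sparsity $O(p/(\|X\|^2\log p))$ and $\lb\asymp\sigma\sqrt{\log p}$.

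The hard step is to show that the columns in the support are nearly orthonormal. Cand\`es and Plan take it from Tropp \cite{TroppCRAS}. Chr\'etien and Darses \cite{CDinv} simplified that argument and improved its constants. They pass to Bernoulli sampling, prove a tail-decoupling inequality from a fourth-moment bound for Rademacher chaos, and apply the matrix Chernoff inequality three times. Extensions to other sampling models \cite{RS,Schnass} keep this scheme. The most recent, by Schnass \cite{Schnass}, follows decoupling by three applications of Freedman's inequality, two of them for matrices.

\subsection{Existing results in the unknown variance case}
Chr\'etien and Darses \cite{CD} carried the result of \cite{CP} over to two data-driven penalties. Strategy (A) makes $\lb$ proportional to the norm of the residual. It is the tuning rule of the scaled, or square-root, LASSO \cite{BCW,SZ}; see \cite{GHV} for a survey. Strategy (B) fixes the ratio of the two terms in \eqref{lasso}. The proofs in \cite{CD} combine \cite{CDinv}, five conditions adapted from \cite{CP}, and a study of the whole path $\lb\mapsto\widehat\beta_\lb$ under a general position assumption.

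\subsection{Our contribution}
We reprove both theorems of \cite{CD}, with the corrections explained in Section~\ref{comments}. The proof includes the conditioning of the submatrix. Beyond calculus and convexity, it quotes only Maclaurin's inequality and the tail bounds for the $\chi^2$ distribution.

\begin{center}
\begin{tabular}{l|p{5.4cm}|p{5.4cm}}
 & In \cite{CD,CDinv} & Here\\ \hline
Conditioning & Poissonization, decoupling, three matrix Chernoff bounds & one scalar moment bound and one trace recursion\\ \hline
Optimality & four further conditions & one condition, from the same moment bound\\ \hline
Uniqueness in (A) & general position, analysis of the LASSO path & monotonicity of the subdifferential
\end{tabular}
\end{center}

The main idea is to draw the support one index at a time. The hollow Gram matrix of the chosen columns is $U+U^t$, with $U$ strictly upper triangular. Given the past, the next column of $U$ depends on a single uniform index. This already provides the independence for which decoupling is used in \cite{CDinv}.

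We have not seen this argument applied to random submatrices, but its tools are known. Triangular splitting is the classical martingale decomposition of a quadratic form. The trace exponential method is due to Ahlswede and Winter \cite{AW}, and our recursion is a rank-one case of the Chernoff bound for adapted sequences \cite{TroppMart}. Kyng and Sachdeva \cite{KS} also truncate a matrix process once the desired bound fails. The oracle estimator, and the use of the random signs given the support, come from \cite{CP,CD}.

\subsection{Plan of the paper}
Section~\ref{results} states the results and compares them with the printed statements. Sections~\ref{proofA} and~\ref{proofB} prove them. The Appendix contains the counterexamples and is not needed for the proofs.

\subsection{Notations}
The columns of $X$ are $X_1,\dots,X_p$, and $X_S$ is the submatrix with columns in $S$. The coherence is $\mu(X)=\max_{j\ne k}|\la X_j,X_k\ra|$. We write $\|\cdot\|$ for the operator norm, $A^t$ for the transpose and $\preceq$ for the Loewner order. The support of $\beta$ is $T$, and
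\[
\eps=\sgn(\beta_T),\qquad m=\min_{j\in T}|\beta_j|,\qquad G=X_T^tX_T,\qquad \nu=n-s .
\]
Finally, $P$ is the orthogonal projection onto the orthogonal complement of the range of $X_T$, and $R=\|Pz\|_2$.

\section{The modified LASSO estimators}\label{results}

\subsection{Definition of the estimators}
Fix constants $\Cv>0$ and $C>0$. Each strategy looks for $\lb>0$ and a solution $\widehat\beta_\lb$ of \eqref{lasso} satisfying one more equation:
\begin{align}
\text{Strategy (A):}&\qquad \lb^2=\Cv\,\frac{\|y-X\widehat\beta_\lb\|_2^2}{n}\,\log p,\label{eqA}\\
\text{Strategy (B):}&\qquad \tfrac12\|y-X\widehat\beta_\lb\|_2^2=C\lb\|\widehat\beta_\lb\|_1.\label{eqB}
\end{align}

\subsection{Main results}
Throughout, $\alpha>0$, $r\in(0,\frac12]$ and $p\ge e^{8/\alpha}$. Set
\begin{equation}\label{const}
\Lambda=(1+\alpha)\log p,\qquad \kappa=4\sqrt{1+\alpha},\qquad K=\frac{1+r}{(1-r)^2},\qquad
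s_0=\frac{r^2}{e^2\Lambda}\,\frac{p}{\|X\|^2}.
\end{equation}

\begin{ass}[Coherence and sparsity]\label{ass1}
The matrix $X$ has rank $n$ and unit columns, $\mu(X)\le r/\Lambda$, and $1\le s\le s_0$.
\end{ass}

\begin{ass}[Generic sparse model]\label{ass2}
The set $T$ is uniform among the subsets of $\{1,\dots,p\}$ of size $s$. Given $T$, the vector $\eps$ is uniform on $\{-1,1\}^T$. The noise is independent of $(T,\eps)$.
\end{ass}

These are the assumptions of \cite{CD}, with $C_\mu=r/(1+\alpha)$ and $C_{\rm spar}=r^2/((1+\alpha)e^2)$ written out. As there, let $C_\circ>0$ be the solution of $C_\circ e^{-4\alpha/C_\circ}=10eK\kappa^2$.

\begin{theo}[Strategy (A)]\label{mainA}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Suppose that $n\ge s(C_\circ\log p+1)$,
\begin{equation}\label{minA}
m\ \ge\ 4\sigma\,\frac{\sqrt n+\sqrt{2\alpha\log p}}{\sqrt{Ks_0}},
\end{equation}
and
\begin{equation}\label{rangeA}
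20(1+\alpha)\ \le\ \Cv\ \le\ \frac{n}{2Ks_0\log p}.
\end{equation}
Then, with probability at least $1-163\,p^{-\alpha}$, exactly one pair $(\lb,\widehat\beta_\lb)$ satisfies \eqref{lasso} and \eqref{eqA}, and it achieves exact recovery.
\end{theo}

\begin{theo}[Strategy (B)]\label{mainB}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Suppose that $\nu\ge\frac{36e\kappa^2}{1-r}(1+2C)\,s\log p$ and
\begin{equation}\label{rangeB}
m\ \ge\ 2\sigma\,\frac{\sqrt{1+2C}}{C\sqrt{1-r}}\ \frac{\sqrt\nu+\sqrt{2\alpha\log p}}{\sqrt s},
\qquad
\|\beta\|_1\ \le\ \frac{\sigma\nu}{3\kappa C\sqrt{\log p}}\Big(\frac{\sqrt{\pi\nu}}{p^\alpha}\Big)^{4/\nu}.
\end{equation}
Then, with probability at least $1-163\,p^{-\alpha}$, equation \eqref{eqB} has a solution $\lb$ for which $\widehat\beta_\lb$ is unique and achieves exact recovery. One can take the smallest solution such that
\begin{equation}\label{select}
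n\lb^2\ \ge\ 20\Lambda\,\|y-X\widehat\beta_\lb\|_2^2 .
\end{equation}
\end{theo}

\subsection{Important comments}\label{comments}
The comparisons below are with the arXiv version of \cite{CD}, where the failure probabilities are $228p^{-\alpha}$ and $229p^{-\alpha}$.

\subsubsection{About the range of $\Cv$}
In \cite{CD}, the lower end of \eqref{rangeA} is $n/(20Ks_0\log p)$, and the other numerical hypotheses are those of Theorem~\ref{mainA}. \emph{That statement is false}; see Appendix~\ref{appA}. Its proof uses
\begin{equation}\label{missing}
n\ge s_0(C_\circ\log p+1)
\end{equation}
to bound the oracle penalty from below \cite[Section 3.3.3]{CD}, whereas the statement assumes this only with $s$ in place of $s_0$. Under \eqref{missing},
\[
\frac{n}{20Ks_0\log p}\ \ge\ \frac{C_\circ}{20K}\ \ge\ 8e(1+\alpha)\ >\ 20(1+\alpha).
\]
So, once the missing hypothesis is restored, Theorem~\ref{mainA} covers the entire interval of \cite{CD}. For $r\le1/9$ it does so without \eqref{missing}: since $n\|X\|^2\ge p$, the printed lower end is at least $(1+\alpha)e^2/(20Kr^2)>20(1+\alpha)$.

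\subsubsection{About Strategy (B)}
The constant $C$ is normalized in two ways in \cite{CD}, with $C$ in the definition corresponding to $1/(2C)$ in the proof. Equation \eqref{eqB} is the form used in the proof, from which the bounds \eqref{rangeB} were computed. We do not need the second lower bound on $m$ assumed there.

It is asserted in \cite{CD} that the tuning equation has only one solution. \emph{This is also false}: Appendix~\ref{appB} shows that there is a further solution, at which recovery fails. A choice must therefore be made, and \eqref{select} makes it without using $\sigma$ or $s$.

\subsubsection{About the assumptions on $X$}
We do not use the Generic Condition of \cite{CD}. Also, the conditioning theorem of \cite{CDinv} requires $\alpha\ge1$, $\mu(X)\le r/(2\Lambda)$ and $s\le s_0/4$, which is more than Assumption~\ref{ass1} provides. Theorem~\ref{inv} below holds under Assumption~\ref{ass1} itself.

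\section{Proof of Theorem \ref{mainA}}\label{proofA}

Put
\[
\eta=r^2/\Lambda,\qquad \lb_0=\kappa\sigma\sqrt{\log p}=4\sigma\sqrt\Lambda .
\]
Since $\|X\|\ge1$ and $r\le\frac12$, we have $s/p\le1/(4e^2\Lambda)$. Also $\Lambda\ge8+\log p$, so $p\ge32e^2>e^5$ and $\Lambda\ge13$. Thus
\begin{equation}\label{num}
\frac{s\|X\|^2}{p}\le\frac{\eta}{e^2},\qquad \frac sp\le\frac1{52e^2}<\frac1{384}.
\end{equation}
Because $C_\circ\ge10e\kappa^2$, the sample size hypothesis of either theorem gives
\begin{equation}\label{nu}
\nu\ge400\,s\Lambda\ge5200\,s .
\end{equation}
Sections \ref{secinv}--\ref{secoracle} use only \eqref{nu} and Assumptions \ref{ass1} and \ref{ass2}, so they apply to both theorems.

\subsection{Invertibility of the random submatrix}\label{secinv}
For $1\le j\le p$, let $h_j\in\R^T$ have coordinates $\la X_k,X_j\ra$ for $k\in T\setminus\{j\}$, and coordinate $0$ at $k=j$ if $j\in T$.

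\begin{lemm}\label{column}
For every $j$ and every $u\ge0$,
\[
\E\exp\big(u\Lambda\|h_j\|_2^2/\eta\big)\le\exp\big((e^u-1)\Lambda/e^2\big).
\]
\end{lemm}

\begin{proof}
Let $x_k=\Lambda\la X_k,X_j\ra^2/\eta$ for $k\ne j$, and $x_j=0$. The coherence bound gives $0\le x_k\le1$. By \eqref{num}, $\sum_kx_k\le\Lambda\|X\|^2/\eta\le\Lambda p/(e^2s)$. Maclaurin's inequality \cite[Theorem 52]{HLP} states that $\E\prod_{k\in T}w_k\le(p^{-1}\sum_kw_k)^s$ for positive numbers $w_1,\dots,w_p$. Taking $w_k=e^{ux_k}\le1+(e^u-1)x_k$ bounds the expectation by $(1+(e^u-1)\Lambda/(e^2s))^s$.
\end{proof}

With $u=2$, Markov's inequality gives $\bP(\|h_j\|_2^2>\eta)\le e^{-\Lambda}=p^{-1-\alpha}$. Hence
\begin{equation}\label{maxcol}
\bP\big(\max_j\|h_j\|_2^2>\eta\big)\le p^{-\alpha}.
\end{equation}

The next lemma follows from the Golden--Thompson inequality, but it has a short direct proof.

\begin{lemm}\label{trace}
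If $A$ is symmetric and $\|w\|_2^2\le4$, then $\tr e^{A+ww^t}\le\tr e^A+\frac{e^4-1}4\,w^te^Aw$.
\end{lemm}

\begin{proof}
Let $B_x=A+xww^t$. The derivative of $\tr e^{B_x}$ is $f(x)=w^te^{B_x}w$. H\"older's inequality in an eigenbasis gives $w^te^{aB_x}w\le\|w\|_2^{2(1-a)}f(x)^a$ for $0\le a\le1$. By Duhamel's formula,
\[
f'(x)=\int_0^1\big(w^te^{aB_x}w\big)\big(w^te^{(1-a)B_x}w\big)\,da\le\|w\|_2^2f(x)\le4f(x).
\]
So $f(x)\le e^{4x}f(0)$ for $x\ge0$. Integrate over $[0,1]$.
\end{proof}

\begin{theo}\label{inv}
The event $E=\{\|G-I\|<r\}$ has probability at least $1-157p^{-\alpha}$.
\end{theo}

\begin{proof}
Draw the elements $k_1,\dots,k_s$ of $T$ one at a time without replacement, and put $T_i=\{k_1,\dots,k_i\}$. Let $u_i\in\R^s$ have $l$th coordinate $\la X_{k_l},X_{k_i}\ra$ for $l<i$, and $0$ for $l\ge i$. Let $U_i$ be the $s\times s$ matrix $(u_1,\dots,u_i,0,\dots,0)$. Then $U_i+U_i^t$ is $X_{T_i}^tX_{T_i}-I$ padded with zeros, so
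\begin{equation}\label{triangle}
\|X_{T_i}^tX_{T_i}-I\|^2\le4\|U_i\|^2=4\Big\|\sum_{l\le i}u_lu_l^t\Big\|.
\end{equation}
Set $v_i=u_i$ if $\|u_i\|_2^2\le\eta$ and $\|X_{T_{i-1}}\|^2\le\frac32$, and $v_i=0$ otherwise; in particular $v_1=u_1=0$. Define
\[
W_0=0,\qquad W_i=\frac4\eta\sum_{l\le i}v_lv_l^t .
\]

Let $\E_i$ denote expectation given $k_1,\dots,k_{i-1}$. Under this conditioning, $k_i$ is uniform on a set with at least $p-s$ elements. Moreover,
\[
\sum_{k=1}^p(X_{T_{i-1}}^tX_k)(X_{T_{i-1}}^tX_k)^t=X_{T_{i-1}}^tXX^tX_{T_{i-1}}\preceq\|X\|^2\|X_{T_{i-1}}\|^2I .
\]
Since $v_i=0$ when $\|X_{T_{i-1}}\|^2>\frac32$, it follows that $\E_i\,v_iv_i^t\preceq\frac{3\|X\|^2}{2(p-s)}I$. Lemma~\ref{trace} with $w=2v_i/\sqrt\eta$ now gives
\[
\E_i\tr e^{W_i}\le\Big(1+\frac{e^4-1}{\eta}\cdot\frac{3\|X\|^2}{2(p-s)}\Big)\tr e^{W_{i-1}} .
\]
Iterating and using \eqref{num},
\[
\E\tr e^{W_s}\le s\exp\Big(\frac32\cdot\frac{e^4-1}{e^2}\cdot\frac{384}{383}\Big)\le se^{11}.
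\]
By Markov's inequality,
\begin{equation}\label{tailW}
\bP(\|W_s\|\ge\Lambda)\le se^{11-\Lambda}=\frac sp\,e^{11}p^{-\alpha}\le\frac{e^9}{52}\,p^{-\alpha}<156\,p^{-\alpha}.
\end{equation}

Suppose that neither of the events in \eqref{maxcol} and \eqref{tailW} occurs. We show by induction that nothing was truncated. First, $\|u_i\|_2^2\le\|h_{k_i}\|_2^2\le\eta$ for every $i$. Next, if $v_l=u_l$ for all $l\le i$, then \eqref{triangle} and $0\preceq W_i\preceq W_s$ give
\[
\|X_{T_i}^tX_{T_i}-I\|^2\le\eta\|W_s\|<\eta\Lambda=r^2 .
\]
For $i<s$ this implies $\|X_{T_i}\|^2\le\frac32$, and hence $v_{i+1}=u_{i+1}$. For $i=s$ it is the event $E$.
\end{proof}

\subsection{A single condition for all coordinates}
On $E$, define
\[
a_j=G^{-1}h_j,\qquad
g_j=\begin{cases}(G^{-1}X_T^tz)_j,&j\in T,\\ \la X_j,Pz\ra,&j\notin T.\end{cases}
\]

\begin{prop}\label{event}
There is an event $\Omega\subset E$, of probability at least $1-163p^{-\alpha}$, on which
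\begin{gather}
|\la a_j,\eps\ra|+|g_j|/\lb_0<1\qquad\text{for all }1\le j\le p,\label{cert}\\
0.89\,n\sigma^2\le0.9\,\nu\sigma^2\le R^2\le\sigma^2\big(\sqrt\nu+\sqrt{2\alpha\log p}\big)^2 .\label{chi}
\end{gather}
\end{prop}

\begin{proof}
Condition on a support $T$ for which $E$ holds. Then $\|G^{-1}\|\le2\le1/r$, so $\|a_j\|_2\le\|h_j\|_2/r$. The variable $g_j$ is a centered Gaussian independent of $\eps$. Its variance is $\sigma^2(G^{-1})_{jj}$ or $\sigma^2\|PX_j\|_2^2$, hence at most $2\sigma^2$. Take $\theta=\sqrt2\,\Lambda$. From $e^{|x|}\le e^x+e^{-x}$ and $\cosh x\le e^{x^2/2}$ we get
\[
\E\big[e^{\theta(|\la a_j,\eps\ra|+|g_j|/\lb_0)}\,\big|\,T\big]
\le4\exp\Big(\frac{\theta^2\|a_j\|_2^2}2+\frac{\theta^2\sigma^2}{\lb_0^2}\Big)
\le4\exp\Big(\frac{\Lambda\|h_j\|_2^2}\eta+\frac\Lambda8\Big).
\]
Now average over $T$, using Lemma~\ref{column} with $u=1$. By Markov's inequality, the probability that $E$ holds and \eqref{cert} fails at a given $j$ is at most
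\[
4\exp\Big(-\Big(\sqrt2-\frac18-\frac{e-1}{e^2}\Big)\Lambda\Big)\le4e^{-\Lambda},
\]
because the inner bracket equals $1.056\ldots$ The sum over $j$ is at most $4p^{-\alpha}$.

Given such a $T$, the variable $R^2/\sigma^2$ is $\chi^2$ with $\nu$ degrees of freedom. By \cite[Lemma 1]{LM}, it lies between $\nu-2\sqrt{\nu x}$ and $\nu+2\sqrt{\nu x}+2x$ with probability at least $1-2e^{-x}$. Taking $x=\alpha\log p$ gives \eqref{chi}, since $x\le\nu/400$ and $\nu\ge0.99n$ by \eqref{nu}. The failure probabilities add up to $(157+4+2)p^{-\alpha}$.
\end{proof}

\subsection{The oracle estimator}\label{secoracle}
The rest of the argument is deterministic and takes place on $\Omega$.

A vector $b$ with residual $\rho=y-Xb$ solves \eqref{lasso} if and only if $X^t\rho/\lb$ is a subgradient of $\|\cdot\|_1$ at $b$. This means that $\|X^t\rho\|_\infty\le\lb$ and $\la X_j,\rho\ra=\lb\sgn(b_j)$ whenever $b_j\ne0$. Let $b$ and $b'$ be solutions for penalties $\lb$ and $\lb'$, with residuals $\rho$ and $\rho'$. Monotonicity of the subdifferential and $X(b-b')=\rho'-\rho$ give
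\begin{equation}\label{mono}
\la\rho/\lb-\rho'/\lb',\,\rho-\rho'\ra\le0 .
\end{equation}
In particular, the residual is determined by $\lb$.

The oracle $b(\lb)$ vanishes outside $T$. Its other coordinates and its residual are
\[
b_T(\lb)=G^{-1}(X_T^ty-\lb\eps),\qquad \rho(\lb)=Pz+\lb X_TG^{-1}\eps .
\]
The two terms of $\rho(\lb)$ are orthogonal, so
\begin{equation}\label{res}
\|\rho(\lb)\|_2^2=R^2+q\lb^2,\qquad\text{where }\ q=\eps^tG^{-1}\eps\le\frac s{1-r}.
\end{equation}

\begin{prop}\label{window}
Let $\lb_0\le\lb\le m/2$. Then
\begin{gather}
0\le|\beta_j|-2\lb<\eps_jb_j(\lb)<|\beta_j|\qquad(j\in T),\label{on}\\
|\la X_j,\rho(\lb)\ra|<\lb\qquad(j\notin T).\label{off}
\end{gather}
Consequently, $b(\lb)$ is the unique solution of \eqref{lasso}, and it achieves exact recovery.
\end{prop}

\begin{proof}
Put $d_j=\la a_j,\eps\ra+g_j/\lb$, so that $|d_j|<1$ by \eqref{cert}. For $j\notin T$ we have $\la X_j,\rho(\lb)\ra=\lb d_j$, which gives \eqref{off}. For $j\in T$, the vector $h_j$ is the $j$th column of $G-I$, so $\la a_j,\eps\ra=\eps_j-(G^{-1}\eps)_j$. Therefore $b_j(\lb)=\beta_j-\lb\eps_j+\lb d_j$, which gives \eqref{on}.

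As $X_T^t\rho(\lb)=\lb\eps$, the optimality conditions hold. Any other solution has the same residual, so it vanishes outside $T$ by \eqref{off}. It then equals $b(\lb)$, because $X_T$ is injective.
\end{proof}

\subsection{Last step of the proof}
Let $N=n/(\Cv\log p)$, so that \eqref{eqA} reads $\|\rho\|_2^2=N\lb^2$. By \eqref{rangeA} and \eqref{res},
\[
2Ks_0\le N\le\frac n{20\Lambda},\qquad 0\le q\le Ks_0 .
\]
Hence the oracle satisfies \eqref{eqA} at $\lb=R/\sqrt{N-q}$. By \eqref{chi} and \eqref{minA},
\[
\lb^2\ge\frac{R^2}N\ge0.89\cdot20\,\Lambda\sigma^2>\lb_0^2,\qquad
\lb\le\frac R{\sqrt{Ks_0}}\le\frac m4 .
\]
Proposition~\ref{window} shows that $(\lb,b(\lb))$ solves \eqref{lasso} and \eqref{eqA} and achieves exact recovery.

Let $(\lb',b')$ be any such solution, with residual $\rho'$. The vectors $w=\rho(\lb)/\lb$ and $w'=\rho'/\lb'$ both have norm $\sqrt N$, so \eqref{mono} becomes
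\[
0\ge\la w-w',\lb w-\lb'w'\ra=\tfrac12(\lb+\lb')\|w-w'\|_2^2 .
\]
Thus $w'=w$, and $b'$ vanishes outside $T$ by \eqref{off}. It follows that $\lb'Pw=Pz=\lb Pw$. Since $Pz\ne0$, we get $\lb'=\lb$, and then $b'=b(\lb)$. \qed

\section{Proof of Theorem \ref{mainB}}\label{proofB}

\subsection{Study of the oracle penalty}
We again work on $\Omega$. Set
\[
\lb_1=\frac{C(1-r)\,m}{2(1+2C)}\le\frac m4,\qquad
\varphi(\lb)=R^2+q\lb^2-2C\lb\,\eps^tb_T(\lb).
\]
The lower bounds on $m$ and $\nu$ give
\[
\lb_1\ge\sigma\sqrt{\frac{(1-r)\nu}{(1+2C)s}}\ge6\sqrt e\,\lb_0 .
\]
So Proposition~\ref{window} applies on $[\lb_0,\lb_1]$. On this interval $\eps^tb_T(\lb)=\|b(\lb)\|_1$, and \eqref{eqB} is equivalent to $\varphi(\lb)=0$.

Since $\nu\ge5200$, we have $(\pi\nu)^{2/\nu}\le1.01$, and \eqref{rangeB} yields
\begin{equation}\label{l1}
2C\lb_0\|\beta\|_1\le0.7\,\nu\sigma^2 .
\end{equation}
By \eqref{on} and \eqref{chi}, $\varphi(\lb_0)\ge R^2-2C\lb_0\|\beta\|_1>0$.

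At the other end, \eqref{on} gives $\|b(\lb_1)\|_1\ge sm/2$. By \eqref{chi}, \eqref{rangeB} and \eqref{res},
\[
R^2\le\frac{C^2(1-r)sm^2}{4(1+2C)}=\frac{Csm\lb_1}2,\qquad
q\lb_1^2\le\frac{Csm\lb_1}{2(1+2C)}\le\frac{Csm\lb_1}2 .
\]
Hence $\varphi(\lb_1)\le0$. Let $\lb_*$ be the smallest zero of the continuous function $\varphi$ in $[\lb_0,\lb_1]$. It solves \eqref{eqB}, and $\widehat\beta_{\lb_*}=b(\lb_*)$ is unique and achieves exact recovery.

\subsection{Last step of the proof}
It remains to check that the rule \eqref{select} picks $\lb_*$. Write $Q(\lb)=\|y-X\widehat\beta_\lb\|_2/\lb$, so that \eqref{select} reads $Q(\lb)^2\le n/(20\Lambda)$. By \eqref{mono} and the Cauchy--Schwarz inequality,
\[
\big(Q(\lb)-Q(\lb')\big)\big(\lb Q(\lb)-\lb'Q(\lb')\big)\le0 ,
\]
which forces $Q$ to be non-increasing. Since $Q(\lb_0)^2\ge R^2/\lb_0^2\ge0.89n/(16\Lambda)>n/(20\Lambda)$, no $\lb\le\lb_0$ satisfies \eqref{select}. On the other hand, \eqref{eqB}, \eqref{on}, \eqref{l1} and \eqref{chi} give
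\[
Q(\lb_*)^2=\frac{(2C\|b(\lb_*)\|_1)^2}{\|\rho(\lb_*)\|_2^2}\le\frac{(0.7\,\nu\sigma^2)^2}{\lb_0^2R^2}\le\frac{0.55\,\nu}{16\Lambda}<\frac n{20\Lambda}.
\]
Thus $\lb_*$ is the smallest solution of \eqref{eqB} satisfying \eqref{select}. \qed

\appendix
\section{Why the corrections are needed}

\subsection{Strategy (A)}\label{appA}
Take $\alpha=1$, $r=\frac12$, $s=1$, $p=n+1$ and $X=(I_n,v)$, where $\|v\|_2=1$ and $\|v\|_\infty<2/\sqrt n$. Then $\|X\|^2=2$ and $\mu(X)<2/\sqrt n$. For large $n$, Assumption~\ref{ass1} holds and $n\ge C_\circ\log p+1$. Let the nonzero coefficient of $\beta$ be large enough for \eqref{minA}. Choose $\Cv$ at the lower end of the interval printed in \cite{CD}:
\[
\Cv=\frac{n}{20Ks_0\log p}=\frac{2e^2}{15}\cdot\frac n{n+1}<1 .
\]
With probability $n/(n+1)$ we have $T=\{k\}$ with $k\le n$. Suppose then that some solution of \eqref{lasso} and \eqref{eqA} achieves exact recovery. Its residual satisfies $|\rho_k|=\lb$ and $\rho_j=z_j$ for $j\ne k$. The optimality conditions and \eqref{eqA} require
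\[
\max_{j\ne k}z_j^2\le\lb^2\le\frac{\log p}{n-\log p}\sum_{j\ne k}z_j^2 .
\]
After division by $\sigma^2\log n$, the left side tends to $2$ in probability and the right side to $1$. The probability of exact recovery therefore tends to $0$, whereas the printed theorem asserts that it exceeds $1-228/p$.

The Generic Condition does not exclude this example. As printed, it asks that
\[
|\la X_j,X_S(X_S^tX_S)^{-1}\delta\ra|<1
\]
for every injective $X_S$, every sign vector $\delta$ and every $j\notin S$. No design with $p>n$ satisfying Assumption~\ref{ass1} has this property: for invertible $X_S$, the maximum over $\delta$ is $\|X_S^{-1}X_j\|_1\ge1$. We therefore read it as the usual general position condition, with $\ne1$ in place of $<1$. That condition holds for almost every $v$, since each excluded equality confines $v$ to a proper algebraic subset of the sphere.

\subsection{Strategy (B)}\label{appB}
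Assume the hypotheses of Theorem~\ref{mainB} and work on $\Omega$. The residual $\rho_\lb=y-X\widehat\beta_\lb$ is the projection of $y$ onto $\lb D$, where $D=\{w:\|X^tw\|_\infty\le1\}$. The set $D$ is bounded because $X$ has rank $n$. Hence $\rho_\lb$ is continuous in $\lb$ and $\|\rho_\lb\|_2=O(\lb)$. Since $\lb\|\widehat\beta_\lb\|_1=\la\rho_\lb,y-\rho_\lb\ra$, the function
\[
\psi(\lb)=\|\rho_\lb\|_2^2-2C\lb\|\widehat\beta_\lb\|_1
\]
is continuous. As $\lb\downarrow0$, we have $\|\widehat\beta_\lb\|_1\ge\|y-\rho_\lb\|_2\to\|y\|_2>0$, so $\psi(\lb)<0$ for small $\lb$. But $\psi(\lb_0)=\varphi(\lb_0)>0$. Thus \eqref{eqB} has a solution $\lb\in(0,\lb_0)$.

Exact recovery at this $\lb$ would force $\widehat\beta_\lb=b(\lb)$, and hence $\varphi(\lb)=0$. This is impossible, because $\varphi$ is a convex quadratic with $\varphi(\lb_0)>0\ge\varphi(\lb_1)$, and so is positive on $(0,\lb_0]$.

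\begin{thebibliography}{99}

\bibitem{AW} Ahlswede, R. and Winter, A., Strong converse for identification via quantum channels. IEEE Trans. Inform. Theory 48 (2002), 569--579.

\bibitem{BCW} Belloni, A., Chernozhukov, V. and Wang, L., Square-root lasso: pivotal recovery of sparse signals via conic programming. Biometrika 98 (2011), 791--806.

\bibitem{CP} Cand\`es, E. J. and Plan, Y., Near-ideal model selection by $\ell_1$ minimization. Ann. Statist. 37 (2009), 2145--2177.

\bibitem{CD} Chr\'etien, S. and Darses, S., Sparse recovery with unknown variance: a LASSO-type approach. arXiv:1101.0434.

\bibitem{CDinv} Chr\'etien, S. and Darses, S., Invertibility of random submatrices via tail-decoupling and a matrix Chernoff inequality. Statist. Probab. Lett. 82 (2012), 1479--1487.

\bibitem{Fuchs} Fuchs, J.-J., On sparse representations in arbitrary redundant bases. IEEE Trans. Inform. Theory 50 (2004), 1341--1344.

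\bibitem{GHV} Giraud, C., Huet, S. and Verzelen, N., High-dimensional regression with unknown variance. Statist. Sci. 27 (2012), 500--518.

\bibitem{HLP} Hardy, G. H., Littlewood, J. E. and P\'olya, G., Inequalities, 2nd ed. Cambridge University Press, 1952.

\bibitem{KS} Kyng, R. and Sachdeva, S., Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. Proc. 57th IEEE FOCS (2016), 573--582.

\bibitem{LM} Laurent, B. and Massart, P., Adaptive estimation of a quadratic functional by model selection. Ann. Statist. 28 (2000), 1302--1338.

\bibitem{RS} Ruetz, S. and Schnass, K., Submatrices with non-uniformly selected random supports and insights into sparse approximation. arXiv:2012.02082.

\bibitem{Schnass} Schnass, K., Conditioning of incoherent sub-dictionaries sampled from a coherent dictionary. arXiv:2606.24323.

\bibitem{SZ} Sun, T. and Zhang, C.-H., Scaled sparse linear regression. Biometrika 99 (2012), 879--898.

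\bibitem{Tib} Tibshirani, R., Regression shrinkage and selection via the lasso. J. Roy. Statist. Soc. Ser. B 58 (1996), 267--288.

\bibitem{TroppCRAS} Tropp, J. A., Norms of random submatrices and sparse approximation. C. R. Math. Acad. Sci. Paris 346 (2008), 1271--1274.

\bibitem{TroppMart} Tropp, J. A., User-friendly tail bounds for matrix martingales. Caltech ACM Technical Report 2011-01 (2011).

\bibitem{Wain} Wainwright, M. J., Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). IEEE Trans. Inform. Theory 55 (2009), 2183--2202.

\end{thebibliography}
\end{document}
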